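\documentclass[a4paper,11pt,parskip=half-]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{itheorem}{Theorem}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Rep}{Rep}
\newcommand\id{\mathrm{id}}
\newcommand\Cb{\mathbb{C}}
\newcommand\Zb{\mathbb{Z}}
\newcommand\Cc{\mathcal{C}}
\newcommand\Dc{\mathcal{D}}
\newcommand\Ec{\mathcal{E}}
\newcommand\Fc{\mathcal{F}}
\newcommand\Hc{\mathcal{H}}
\newcommand\Mc{\mathcal{M}}
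\newcommand\Zc{\mathcal{Z}}
\newcommand\rev{\mathsf{rev}}
\newcommand\loc{\mathsf{loc}}
\newcommand\WZW{\mathsf{WZW}}
\newcommand\GKO{\mathsf{GKO}}
\newcommand\Spin{\mathit{Spin}}

\title{Inequivalent Coset CFTs\\ from Gauging One WZW Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gauging a subgroup in a WZW model produces a conformal field theory which usually has several vacua. Moore, Rabinovici and Singh conjectured that each vacuum carries the spectrum of the diagonal GKO coset model. We disprove this, also for simple and simply connected groups without common centre. For every strongly rational coset we identify the theory in each vacuum, and deduce that the conjecture holds if and only if all branching modules are isotypic. For diagonal cosets we list the groups and levels at which it fails.
\end{abstract}

\tableofcontents

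\section{Introduction}

Since the 1980s there have been two ways to obtain a two-dimensional conformal field theory (CFT) from a compact Lie group $G$, a level $k$ and a subgroup $H$. The algebraic one~\cite{GKO86} starts from the commutant $W$ of the chiral algebra of $H$ in that of $G$. It pairs each simple $W$-module $W_r$ with an anti-holomorphic copy $\overline{W_r}$. The Lagrangian one~\cite{BRS88,GK89} gauges the conjugation action of $H$ in the Wess-Zumino-Witten (WZW) model of $G$. The two state spaces are
\begin{equation}\label{eq:state_spaces}
    \Hc^\GKO=\bigoplus_r W_r\otimes\overline{W_r}\ ,\qquad
    \Hc^\WZW=\bigoplus_{\lambda,\mu}L(\lambda,\mu)\otimes\overline{L(\lambda,\mu)}\ ,
\end{equation}
where the \emph{branching module} $L(\lambda,\mu)$ is the multiplicity space of the $H$-sector $\mu$ in the $G$-sector $\lambda$, see~\cite{GK89,Wit92,Hor96}. We take \eqref{eq:state_spaces} as the definition of these spaces, and write $Z^\GKO$ and $Z^\WZW$ for the corresponding torus partition functions.

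The first theory has one vacuum, while the second in general has several. By~\cite{FFRS06}, the category of $W$-modules arises by gauging a commutative Frobenius algebra $B$ in the modular category $\Cc$ of the Chern-Simons theory $G_k\times H_{-\tilde k}$, where $\tilde k$ is the induced level. The number of vacua is then $n_B=\dim\End(B)$. Moore, Rabinovici and Singh~\cite[Sec.\,1]{MRS26} conjecture that for all $H\subset G$ the gauged model is the GKO model coupled to a topological theory, in the following sense:
\begin{itemize}
    \item[(C1)] $\Hc^\WZW\cong\bigoplus_r W_r\otimes\overline{W_r}\otimes D_r$ for vector spaces $D_r$, with $D_1\cong\End(B)$ for the vacuum module,
    \item[(C2)] $\End(B)$ carries the structure of a commutative Frobenius algebra,
    \item[(C3)] each $D_r$ is a free module of rank one over this algebra.
\end{itemize}
In particular the conjecture predicts
\begin{equation}\label{eq:torus}
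    Z^\WZW=n_B\,Z^\GKO\ .
\end{equation}
They prove it for ``$Z$-regular'' cosets, in which the branching modules are simple and all selection rules and identifications come from a free action of the common centre of $G$ and $H$. They also check conformal embeddings, parafermions and one maverick coset. Two problems are left open there: to decide the conjecture, and to explain how the topological theory is intertwined with the GKO model.

We solve both. The answer to the first is negative:

\begin{itheorem}[\ref{thm:spin9} and \ref{thm:spin10}]
    Gauging $\Spin(9)$ in the level one WZW model of $\Spin(32)/\Zb_2$ gives the direct sum of the level one models of $\Spin(16)$ and of $E_8$. For this coset, and also for $\Spin(10)\subset SU(17)$ at level one, (C1) fails and $Z^\WZW$ is not a constant multiple of $Z^\GKO$.
\end{itheorem}

The failure in these examples uses nothing about the gauged model beyond \eqref{eq:state_spaces}. For the general results we take $G$ and $H$ connected and assume that $W$ is strongly rational. Rationality is not known for all cosets, but it is presupposed in the conjecture. We define the operator product of the gauged model by fusing Wilson lines in the Chern-Simons theory (Section~\ref{sec:gauged}). In abbreviated form, the answer to the second problem is

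\begin{itheorem}[\ref{thm:decomposition}]
    As a module category over $\Rep W$, the category of all $B$-modules in $\Cc$ has $n_B$ indecomposable summands $\Mc_u$. The gauged model is the direct sum of the full CFTs attached to the $\Mc_u$, compatibly with operator products. One of these is the GKO model.
\end{itheorem}

The vacua thus do not label copies of one CFT. They label possibly different CFTs which all contain $W$ in their chiral algebra. From this we obtain the exact range of validity of the conjecture.

\begin{itheorem}[\ref{thm:criterion} and \ref{thm:torus_criterion}]
    Properties (C1)--(C3) hold if and only if the simple constituents of each branching module are isomorphic to each other. The identity \eqref{eq:torus} holds if and only if they have equal characters.
\end{itheorem}

In the positive direction this extends~\cite[Thm.\,4.1]{MRS26}, as no condition on selection rules or identifications remains. For diagonal cosets we evaluate the criterion completely (Theorem~\ref{thm:diagonal}). For example, the conjecture holds for $SU(n)_k\times SU(n)_l/SU(n)_{k+l}$ precisely when $\gcd(n,k,l)=1$.

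That branching modules can split at fixed points of the common centre is classical~\cite{SY90,Hor96,FSS96,Xu00}. The failures among diagonal cosets are of this kind, and we claim no novelty for the splitting itself. In the two examples above, however, the common centre is trivial, and some vacuum carries a CFT with a strictly larger chiral algebra than $W$. The conjecture therefore cannot be repaired by excluding fixed points.

The splitting of a gauge theory along a trivially acting subgroup is known as decomposition~\cite{HHPSA07,PS22}. Vacuum degeneracy for conformal embeddings and maverick cosets is discussed in~\cite{KORS21,CG23}. Composites of topological domain walls are decomposed into superselection sectors in~\cite{HBJP23}, and our Theorem~\ref{thm:bulk} can be read as an explicit computation of these sectors and their bulk fields for a gauging wall composed with its reverse. The relation between $\End(B)$ and cosets of local modules among all modules appears in work on hypergroup symmetry, see~\cite{Bis17,GR26}.

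\medskip

There are three further sections.

In Section~\ref{sec:algebras} we prove the decomposition for an arbitrary condensable algebra in a modular category.

In Section~\ref{sec:cosets} we translate it to cosets and derive the two criteria.

In Section~\ref{sec:applications} we give the counterexamples and treat diagonal cosets.

\section{Condensable Algebras and Bulk Fields}\label{sec:algebras}

This section is purely categorical. We suppress associators, write $c$ for braidings and $\theta$ for twists, and fix:
\begin{itemize}
    \item[$\Cc$:] a modular fusion category over $\Cb$ whose simple objects have positive dimension,
    \item[$B$:] a condensable algebra in $\Cc$, i.e.\ a commutative separable algebra with $\dim\Cc(1,B)=1$ and $\theta_B=\id_B$.
\end{itemize}

\subsection{Modules and the Drinfeld Centre}

Let $\Fc=\Cc_B$ be the category of $B$-modules and $\Ec=\Cc_B^\loc$ the full subcategory of local modules. The following facts can be found in~\cite{KO02,FFRS06}. The category $\Fc$ is a spherical fusion category with positive dimensions, $\Ec$ is modular, and $\dim\Fc=\dim B\cdot\dim\Ec$. The free module functor $\alpha:\Cc\to\Fc$ is monoidal, and it is left and right adjoint to the forgetful functor. For objects of $\Fc$, the symbols $\otimes$ and $1$ stand for $\otimes_B$ and $B$.

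We write the half-braiding of an object $z$ of the Drinfeld centre $\Zc(\Fc)$ as $\gamma_{z,X}:z\otimes X\to X\otimes z$.

\begin{theorem}[\cite{DMNO13}, Cor.\,3.30]\label{thm:centre}
    The functor $\alpha$ and the inclusion of $\Ec$ lift to $\Zc(\Fc)$ and induce a braided equivalence $\Cc\boxtimes\Ec^\rev\simeq\Zc(\Fc)$.
\end{theorem}

We denote the lifts by $\alpha x$ and $\bar Y$. The simple objects of $\Zc(\Fc)$ are then the $\alpha x\otimes\bar t$ with $x\in\Irr\Cc$ and $t\in\Irr\Ec$. For $Y,M\in\Ec$ we have
\[
    \gamma_{\bar Y,M}=c_{M,Y}^{-1}\ ,\qquad \gamma_{\alpha x,Y}=\gamma_{\bar Y,\alpha x}^{-1}\ ,
\]
the latter because the two factors centralise each other. Since $\gamma_{\bar Y,-}$ is natural on all of $\Fc$, any morphisms $a:M\to\alpha x$ and $b:\alpha x\to N$ with $M,N\in\Ec$ satisfy
\begin{equation}\label{eq:slide}
    \gamma_{\alpha x,Y}\circ(a\otimes\id_Y)=(\id_Y\otimes a)\circ c_{M,Y}\ ,\qquad
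    (\id_Y\otimes b)\circ\gamma_{\alpha x,Y}=c_{N,Y}\circ(b\otimes\id_Y)\ .
\end{equation}

We need two standard properties of the centre of a spherical fusion category. Given $z\in\Zc(\Fc)$ and morphisms $a:M\to z$, $b:z\to N$ in $\Fc$, set
\[
    \phi(a,b)_X:=(\id_X\otimes b)\circ\gamma_{z,X}\circ(a\otimes\id_X)\ :\ M\otimes X\to X\otimes N\ .
\]

\begin{lemma}\label{lem:tube}
    \begin{enumerate}
        \item For all $M,N\in\Fc$, the map $a\otimes b\mapsto\phi(a,b)$ is a bijection
        \[
            \bigoplus_{z\in\Irr\Zc(\Fc)}\Fc(M,z)\otimes\Fc(z,N)\longrightarrow\Nat(M\otimes-\,,\,-\otimes N)\ .
        \]
        \item If $M=N=1$ and $z\not\cong1$ is simple, then $\sum_{X\in\Irr\Fc}\dim X\cdot\mathrm{tr}\,\phi(a,b)_X=0$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    1) This is the decomposition of the tube algebra into matrix blocks, see~\cite{Mug03,BK10}. We recall the reason. The forgetful functor has the right adjoint $I(N)=\bigoplus_{X\in\Irr\Fc}X\otimes N\otimes X^*$. If $\varepsilon:I(N)\to N$ is the counit, then $(\id_X\otimes\varepsilon)\circ\gamma_{I(N),X}$ is the projection to the summand $X$ followed by evaluation. Hence $a\mapsto\phi(a,\varepsilon)$ is a bijection from $\Fc(M,I(N))$ to the right hand side. Now use $I(N)\cong\bigoplus_z z\otimes\Fc(z,N)$.

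    2) The sum equals $b\circ a'$, where $a':1\to z$ is $a$ encircled by the Kirby colour $\sum_X\dim X\cdot X$. By~\cite[Lem.\,2.2]{BK10}, $a'$ is a morphism in $\Zc(\Fc)$, and so it is zero.
\end{proof}

\subsection{Two Kinds of Bulk Fields}

A full CFT with chiral data $\Ec$ is specified by a finite semisimple left module category $\Mc$ over $\Ec$~\cite{FRS02,Ost03}. The multiplicity spaces of its bulk fields are the spaces of morphisms between the two braided inductions, which we spell out.

\begin{definition}\label{def:DM}
    For $M,N\in\Ec$, let $D_\Mc(M,N)$ be the space of families $\psi_X:M\otimes X\to N\otimes X$, natural in $X\in\Mc$, such that for all $Y\in\Ec$
    \begin{equation}\label{eq:module_condition}
        (c_{Y,N}^{-1}\otimes\id_X)\circ\psi_{Y\otimes X}=(\id_Y\otimes\psi_X)\circ(c_{M,Y}\otimes\id_X)\ .
    \end{equation}
    The product $D_\Mc(M,N)\otimes D_\Mc(M',N')\to D_\Mc(M\otimes M',N\otimes N')$ is
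    \[
        (\psi\cdot\psi')_X:=\psi_{N'\otimes X}\circ(\id_M\otimes\psi'_X)\ .
    \]
    We write $Q(\Mc)$ for the matrix with entries $\dim D_\Mc(r,s)$, where $r,s\in\Irr\Ec$.
\end{definition}

For $\Mc=\Ec$ the family $\psi$ is freely determined by $\psi_1$, so that $Q(\Ec)$ is the identity matrix. This is the diagonal theory.

\begin{theorem}[\cite{BEK99}; \cite{FRS02}, Thm.\,5.1]\label{thm:invariant}
    If $\Mc$ is indecomposable, then $Q(\Mc)_{11}=1$, and $Q(\Mc)$ commutes with the $S$- and $T$-matrices of $\Ec$.
\end{theorem}

The second kind of bulk field is a line $x$ of the ungauged category $\Cc$ with its two ends attached to lines $M$ and $N$ of the gauged category $\Ec$.

\begin{definition}\label{def:D}
    For $M,N\in\Ec$ set
    \[
        D(M,N):=\bigoplus_{x\in\Irr\Cc}\Fc(M,\alpha x)\otimes\Fc(\alpha x,N)\ .
    \]
    We write $[a,x,b]$ for the element $a\otimes b$ of the summand $x$, and extend this notation to all $x\in\Cc$ by decomposing $x$ into simple objects. The product is
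    \[
        [a,x,b]\cdot[a',x',b']:=[a\otimes a',x\otimes x',b\otimes b']\ .
    \]
    The linear form $\langle-\rangle$ on $D(1,1)$ is given by $\langle[a,x,b]\rangle:=\delta_{x,1}\,b\circ a$ for simple $x$.
\end{definition}

The two adjunctions identify $D(M,N)$ with $\bigoplus_x\Cc(M,x)\otimes\Cc(x,N)\cong\Cc(M,N)$. In particular $D(1,1)\cong\End_\Cc(B)$ as a vector space. We denote its dimension by $n_B$.

\begin{example}\label{ex:group_algebra}
    Let $B=\bigoplus_{J\in\Gamma}J$ for a group $\Gamma$ of invertible objects. Choose isomorphisms $a_J:1\to\alpha J$. The elements $[a_J,J,a_J^{-1}]$ do not depend on this choice and multiply as in $\Gamma$. Hence $D(1,1)$ is the group algebra $\Cb[\Gamma]$ with its usual Frobenius form. This is the algebra found in~\cite{MRS26} for $Z$-regular cosets.
\end{example}

\subsection{The Decomposition}

Regard $\Fc$ as a left module category over $\Ec$ and split it into indecomposable summands,
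\begin{equation}\label{eq:summands}
    \Fc=\bigoplus_u\Mc_u\ ,\qquad\Mc_1=\Ec\ .
\end{equation}
Two simple objects $X,X'$ lie in the same summand if and only if $X'$ occurs in $Y\otimes X$ for some $Y\in\Ec$.

\begin{theorem}\label{thm:bulk}
    The assignment $\Psi[a,x,b]_X:=(\theta_N\otimes\id_X)\circ\gamma_{\bar N,X}^{-1}\circ\phi(a,b)_X$ defines an isomorphism
    \[
        \Psi:D(M,N)\longrightarrow D_\Fc(M,N)=\bigoplus_uD_{\Mc_u}(M,N)\ ,
    \]
    which is natural in $M,N\in\Ec$ and compatible with the products.
\end{theorem}
\begin{proof}
    Naturality is clear. Composition with $\theta_N\otimes\id_X$ is an automorphism of $D_\Fc(M,N)$, so we may ignore it when proving bijectivity.

    Let $\psi_X:M\otimes X\to N\otimes X$ be any natural family and put $\phi_X=\gamma_{\bar N,X}\circ\psi_X$. For $Y\in\Ec$ we have $\gamma_{\bar N,Y\otimes X}=(\id_Y\otimes\gamma_{\bar N,X})\circ(c_{Y,N}^{-1}\otimes\id_X)$. Therefore \eqref{eq:module_condition} is equivalent to
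    \begin{equation}\label{eq:phi_condition}
        \phi_{Y\otimes X}=(\id_Y\otimes\phi_X)\circ(c_{M,Y}\otimes\id_X)\ .
    \end{equation}
    Choose a basis $(b_{z,i})_i$ of $\Fc(z,N)$ for each simple $z\in\Zc(\Fc)$. By Lemma~\ref{lem:tube}\,(1) we can write $\phi=\sum_{z,i}\phi(a_{z,i},b_{z,i})$ with unique $a_{z,i}:M\to z$. For $Y\in\Ec$ set
    \[
        v_{z,i}:=\gamma_{z,Y}\circ(a_{z,i}\otimes\id_Y)-(\id_Y\otimes a_{z,i})\circ c_{M,Y}\ :\ M\otimes Y\to Y\otimes z\ ,
    \]
    and let $v_{z,i}^\flat:Y^*\otimes M\otimes Y\to z$ be its mate under duality. After bending the outgoing $Y$ in the same way, the difference of the two sides of \eqref{eq:phi_condition} becomes $\sum_{z,i}\phi(v^\flat_{z,i},b_{z,i})_X$. We apply Lemma~\ref{lem:tube}\,(1) again, now to the objects $Y^*\otimes M\otimes Y$ and $N$. It shows that \eqref{eq:phi_condition} holds if and only if $v_{z,i}=0$ for all $z$, $i$ and $Y$.

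    Write $z=\alpha x\otimes\bar t$. If $t=1$, then $v_{z,i}=0$ holds for every choice of $a_{z,i}$ by \eqref{eq:slide}. Suppose that $t\not\cong1$, and let $P$ be the largest local subobject of $\alpha x$. For a non-local simple $X$ we have $\Fc(M,X\otimes t)\cong\Fc(M\otimes t^*,X)=0$, so $a_{z,i}$ factors through $P\otimes t$. By \eqref{eq:slide}, $\gamma_{z,Y}$ restricts on $P\otimes t$ to $(c_{P,Y}\otimes\id_t)\circ(\id_P\otimes c_{Y,t}^{-1})$. The vanishing of $v_{z,i}$ for all $Y$ thus says that $a_{z,i}$ is a morphism $M\boxtimes1\to P\boxtimes t$ in $\Zc(\Ec)$. Since $\Ec$ is modular we have $\Zc(\Ec)\simeq\Ec\boxtimes\Ec^\rev$, and so $a_{z,i}=0$.

    The solutions of \eqref{eq:phi_condition} therefore form exactly the summands $z=\alpha x$ in Lemma~\ref{lem:tube}\,(1). This proves that $\Psi$ is well defined and bijective.

    For the products, take $f=[a,x,b]\in D(M,N)$ and $f'=[a',x',b']\in D(M',N')$. Let $\phi,\phi',\phi''$ be the families belonging to $f,f',f\cdot f'$, and let $\psi,\psi',\psi''$ be related to them as above. As $\alpha$ lifts to a monoidal functor into $\Zc(\Fc)$,
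    \[
        \phi''_X=(\phi_X\otimes\id_{N'})\circ(\id_M\otimes\phi'_X)\ .
    \]
    The second identity in \eqref{eq:slide} gives $\phi_{X\otimes N'}=(\id_X\otimes c_{N,N'})\circ(\phi_X\otimes\id_{N'})$. With $\kappa:=c_{N',N}\circ c_{N,N'}$ it follows that
    \[
        \psi_{X\otimes N'}=(\gamma_{\bar N,X}^{-1}\otimes\id_{N'})\circ(\id_X\otimes\kappa)\circ(\phi_X\otimes\id_{N'})\ .
    \]
    Using naturality of $\psi$ with respect to $\gamma_{\bar N',X}$ we find
    \begin{align*}
        (\psi\cdot\psi')_X
        &=(\id_N\otimes\gamma_{\bar N',X}^{-1})\circ\psi_{X\otimes N'}\circ(\id_M\otimes\phi'_X)\\
        &=\gamma_{\bar N\otimes\bar N',X}^{-1}\circ(\id_X\otimes\kappa)\circ\phi''_X
        =(\kappa\otimes\id_X)\circ\psi''_X\ .
    \end{align*}
    Finally $(\theta_N\otimes\theta_{N'})\circ\kappa=\theta_{N\otimes N'}$, so that $\Psi f\cdot\Psi f'=\Psi(f\cdot f')$.
\end{proof}

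\begin{corollary}\label{cor:vacua}
    The sum \eqref{eq:summands} has $n_B$ terms. The algebra $D(1,1)$ has a basis of orthogonal idempotents $e_u$, and multiplication by $e_u$ projects $D(M,N)$ onto $D_{\Mc_u}(M,N)$. Furthermore,
    \[
        \langle e_u\rangle=\frac{1}{\dim\Fc}\sum_{X\in\Irr\Mc_u}(\dim X)^2\ .
    \]
    In particular, $D(1,1)$ is a commutative semisimple Frobenius algebra, and $\langle e_1\rangle=1/\dim B$.
\end{corollary}
\begin{proof}
    An element of $D_\Fc(1,1)$ is a scalar for each simple $X$, and \eqref{eq:module_condition} says that these scalars are constant on each $\Mc_u$. We take $e_u$ to be the indicator function of $\Mc_u$. The formula for the product in Definition~\ref{def:DM} shows that it acts as claimed. By Lemma~\ref{lem:tube}\,(2) we have $\dim\Fc\cdot\langle f\rangle=\sum_X\dim X\cdot\mathrm{tr}\,(\Psi f)_X$ for all $f\in D(1,1)$, which gives $\langle e_u\rangle$.
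\end{proof}

\section{The Gauged WZW Model}\label{sec:cosets}

We now apply this to cosets. The input for this section is:
\begin{itemize}
    \item[$V$:] the vertex operator algebra of a compact connected group $G$ at a positive level $k$,
    \item[$U$:] the subalgebra belonging to a closed connected subgroup $H$ at the induced level,
    \item[$W$:] the commutant of $U$ in $V$, which we assume to be strongly rational.
\end{itemize}
Strongly rational means simple, self-dual, of CFT type, rational and $C_2$-cofinite. The module category of such an algebra is modular~\cite{Hua08}. The algebras $V$ and $U$ are simple current extensions of products of affine and lattice algebras. They are strongly rational, and their simple modules are unitary and have positive dimension.

\subsection{Branching Modules}

Set $\Cc:=\Rep V\boxtimes(\Rep U)^\rev$. Each simple $V$-module decomposes as $\lambda=\bigoplus_\mu L(\lambda,\mu)\otimes\mu$. For the simple object $x=\lambda\boxtimes\mu^*$ of $\Cc$ we write
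\[
    L(x):=L(\lambda,\mu)\cong\bigoplus_r m_x^r\,W_r\ ,
\]
where $W_r$ runs over the simple $W$-modules and $W_1=W$. The next statement is essentially the description of coset categories in~\cite{FFRS06}. We derive it to make sure that the multiplicities match.

\begin{proposition}\label{prop:dictionary}
    There are a condensable algebra $B\cong\bigoplus_xm_x^1\,x$ in $\Cc$ and a ribbon equivalence $\Rep W\simeq\Cc_B^\loc$ which sends $W_r$ to a module with underlying object $\bigoplus_xm_x^r\,x$.
\end{proposition}
\begin{proof}
    By~\cite{HKL15,CKM24}, $V$ is a haploid commutative algebra in $\Dc=\Rep W\boxtimes\Rep U$, and $\Dc_V^\loc\simeq\Rep V$. It is simple, so $\Dc_V$ is semisimple~\cite{CST25} and $V$ is separable. By~\cite[Cor.\,3.30]{DMNO13},
    \[
        \Zc(\Dc_V)\simeq\Dc\boxtimes(\Rep V)^\rev\simeq\Rep W\boxtimes\Cc^\rev\ .
    \]
    Let $A=I(1)$ be the canonical Lagrangian algebra in this centre. By adjunction, the multiplicity of $W_r\boxtimes\mu\boxtimes\lambda^*$ in $A$ is $\dim\Dc(W_r\boxtimes\mu,\lambda)$. Hence $A\cong\bigoplus_{r,x}m_x^r\,W_r\boxtimes x^*$.

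    We now use the classification of Lagrangian algebras in a product~\cite[Thm.\,3.6, Prop.\,3.7]{DNO13}. Let $A_1$ and $B$ be the intersections of $A$ with the two factors. There is a braided equivalence $\Phi:(\Rep W)_{A_1}^\loc\to\Cc_B^\loc$ such that $A$ is the sum of the objects $Y\boxtimes\Phi(Y)^*$ over all simple $Y$. In our case $A_1=L(1)=W$ is the tensor unit, by the definition of the commutant. Comparing the two expressions for $A$ gives $\Phi(W_r)\cong\bigoplus_xm_x^r\,x$.

    If $m_x^r\neq0$, the lowest conformal weights satisfy $h_r\equiv h_\lambda-h_\mu$ modulo $\Zb$. This shows that $\theta_B=\id_B$ and that $\Phi$ preserves twists.
\end{proof}

From here on we identify $\Rep W$ with $\Ec=\Cc_B^\loc$ and use the notation of Section~\ref{sec:algebras}. We then have
\begin{equation}\label{eq:multiplicity}
    m_x^r=\dim\Fc(r,\alpha x)=\dim\Fc(\alpha x,r)\ .
\end{equation}

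\begin{lemma}\label{lem:positive}
    For $r\neq1$ the lowest conformal weight of $W_r$ is positive. In particular, $m_x^1$ is the dimension of the weight zero space of $L(x)$.
\end{lemma}
\begin{proof}
    By Proposition~\ref{prop:dictionary}, $W_r$ occurs in some branching module, on which the coset Virasoro algebra acts unitarily~\cite{GKO86}. A lowest weight vector $v$ satisfies $\|L_{-1}v\|^2=2h_r\|v\|^2$, so $h_r\ge0$. If $h_r=0$, then $L_{-1}v=0$, and $v$ defines a non-zero module map $W\to W_r$~\cite[Sec.\,4.7]{LL04}.
\end{proof}

\subsection{The Theory in Each Vacuum}\label{sec:gauged}

By \eqref{eq:multiplicity}, the state space of the gauged model is
\begin{equation}\label{eq:H_via_D}
    \Hc^\WZW=\bigoplus_xL(x)\otimes\overline{L(x)}\cong\bigoplus_{r,s}D(r,s)\otimes W_r\otimes\overline{W_s}\ .
\end{equation}
In physical terms, the gauged model is the Chern-Simons theory $\Cc$ on an interval with a coset boundary condition at either end, cf.~\cite{MS89,Wit92,CG23}. The summand $x$ consists of the fields obtained by stretching the Wilson line $x$ across the interval, and fields are multiplied by fusing these lines. Accordingly, we take the product and the linear form of Definition~\ref{def:D} as the operator product of the model and as its correlator on the sphere. They provide the algebra and module structures in (C2) and (C3). Statements about (C1) and \eqref{eq:torus} do not depend on them.

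For a module category $\Mc$ over $\Ec$, let $\Hc(\Mc):=\bigoplus_{r,s}D_\Mc(r,s)\otimes W_r\otimes\overline{W_s}$ be the state space of the associated full CFT. Thus $\Hc(\Ec)=\Hc^\GKO$.

\begin{theorem}\label{thm:decomposition}
    Let $\Mc_1=\Ec,\Mc_2,\dots,\Mc_{n_B}$ be the indecomposable summands of $\Cc_B$ over $\Rep W$.
    \begin{enumerate}
        \item There is an isomorphism $\Hc^\WZW\cong\bigoplus_u\Hc(\Mc_u)$ of $W\otimes\overline W$-modules which is compatible with the products on the multiplicity spaces.
        \item The fields of weight $(0,0)$ form a commutative semisimple Frobenius algebra with underlying space $\End(B)$. Its primitive idempotents $e_u$ project onto the summands $\Hc(\Mc_u)$.
        \item The matrix $Q$ with entries $Q_{rs}=\sum_xm_x^rm_x^s$ is the sum of the $n_B$ matrices $Q^u:=Q(\Mc_u)$. Each $Q^u$ has non-negative integer entries, commutes with $S$ and $T$, and satisfies $Q^u_{11}=1$.
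    \end{enumerate}
\end{theorem}
\begin{proof}
    Part 1 is Theorem~\ref{thm:bulk} inserted into \eqref{eq:H_via_D}. By Lemma~\ref{lem:positive} the space of fields of weight $(0,0)$ is $D(1,1)$, so part 2 is Corollary~\ref{cor:vacua}. Part 3 follows by taking dimensions and using Theorem~\ref{thm:invariant}.
\end{proof}

\begin{remark}
    The summands come with the relative normalisations $\langle e_u\rangle$ of Corollary~\ref{cor:vacua}. If each summand is normalised to have sphere partition function $1$, sewing weights its contribution at genus $g$ by $\langle e_u\rangle^{1-g}$. For $H=G$ we have $\Fc=\Rep V$ and $\Ec$ is trivial. The summands are then labelled by the simple $V$-modules $\lambda$, with $\langle e_\lambda\rangle=S_{1\lambda}^2$, and we recover the Verlinde formula.
\end{remark}

\subsection{When the Conjecture Holds}

We call a semisimple module \emph{isotypic} if it is a direct sum of copies of one simple module. This includes the zero module.

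\begin{theorem}\label{thm:criterion}
    The following are equivalent:
    \begin{enumerate}
        \item Properties (C1)--(C3) hold.
        \item Property (C1) holds.
        \item Every branching module is isotypic.
        \item Every $Q^u$ is the identity matrix.
    \end{enumerate}
\end{theorem}
\begin{proof}
    Clearly 1 implies 2. The multiplicity of $W_r\otimes\overline{W_s}$ in $\Hc^\WZW$ is $Q_{rs}=\sum_xm_x^rm_x^s$. So 2 implies that $Q$ is diagonal, and $Q$ is diagonal if and only if 3 holds.

    If $Q$ is diagonal, then so is each of its non-negative summands $Q^u$. The entry $(r,1)$ of $Q^uS=SQ^u$ reads $Q^u_{rr}S_{r1}=S_{r1}$. Since $S_{r1}\neq0$, we obtain 4.

    Assume 4. Then $D(r,s)=0$ for $r\neq s$, which is (C1) with $D_r=D(r,r)$. Property (C2) always holds by Theorem~\ref{thm:decomposition}. Each space $e_uD_r$ has dimension $Q^u_{rr}=1$, and so $D_r$ is free of rank one.
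\end{proof}

\begin{corollary}
    The conjecture holds whenever all non-zero branching modules are simple, regardless of the selection rules and field identifications.
\end{corollary}

The torus identity is weaker than (C1), because different modules can have the same character. Write $\chi_r(\tau)=\mathrm{tr}_{W_r}\,q^{L_0-c/24}$ with $q=e^{2\pi i\tau}$, so that
\[
    Z^\GKO=\sum_r|\chi_r|^2\ ,\qquad Z^\WZW=\sum_{r,s}Q_{rs}\,\chi_r\overline{\chi_s}\ .
\]

\begin{lemma}\label{lem:defect}
    \begin{enumerate}
        \item If $Q_{r1}\neq0$ for some $r\neq1$, then $Z^\WZW$ is not a constant multiple of $Z^\GKO$.
        \item If $Q_{r1}=0$ for all $r\neq1$, then each $Q^u$ is a permutation matrix, and
        \begin{equation}\label{eq:defect}
            n_BZ^\GKO-Z^\WZW=\frac12\sum_{r,s}Q_{rs}\,|\chi_r-\chi_s|^2\ .
        \end{equation}
    \end{enumerate}
\end{lemma}
\begin{proof}
    1) Suppose that $Z^\WZW=CZ^\GKO$. We expand both sides in $q$ and $\bar q$ and compare the coefficients of $\bar q^{-c/24}$. By Lemma~\ref{lem:positive} this gives $\sum_rQ_{r1}\chi_r=C\chi_1$. The coefficient of $q^{-c/24}$ shows that $C=Q_{11}$. Hence $\sum_{r\neq1}Q_{r1}\chi_r=0$, and all these $Q_{r1}$ vanish by positivity.

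    2) As $Q$ is symmetric, the first row and column of $P:=Q^u$ are those of the identity matrix. Both $P$ and $P^t$ commute with the symmetric matrix $S$. They therefore fix its first column, and so they fix the vector $d$ of dimensions, which has positive entries. In particular no column of $P$ is zero. Thus $P^tP$ is a non-negative integer matrix with diagonal entries at least $1$, and $P^tPd=d$. This forces $P^tP$ to be the identity, so $P$ is a permutation matrix. Consequently all rows and columns of $Q$ sum to $n_B$, and \eqref{eq:defect} follows by expanding the right hand side.
\end{proof}

\begin{theorem}\label{thm:torus_criterion}
    The identity $Z^\WZW=n_BZ^\GKO$ holds if and only if any two simple constituents of the same branching module have equal characters.
\end{theorem}
\begin{proof}
    The second condition says that $\chi_r=\chi_s$ whenever $Q_{rs}\neq0$. Either condition implies that $Q_{r1}=0$ for $r\neq1$, the first by Lemma~\ref{lem:defect}\,(1) and the second by Lemma~\ref{lem:positive}. The claim then follows from \eqref{eq:defect}.
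\end{proof}

\section{Applications}\label{sec:applications}

We first give counterexamples in which $W$ is a lattice algebra, so that it is known to be strongly rational. We then decide the conjecture for diagonal cosets. Long roots have squared length $2$ throughout.

\subsection{Counterexamples Without Common Centre}

Denote the four simple modules of $\Spin(16)$ at level one by $o,v,s,c$. Their lowest weights are $0,\frac12,1,1$. The spin representation gives a homomorphism $\Spin(9)\to\Spin(16)$, which we compose with the block inclusion into $\Spin(32)$ and the projection to the half-spin group $\Spin(32)/\Zb_2$. The non-trivial central element of $\Spin(9)$ acts as $-1$ on the off-diagonal block of $\mathfrak{so}(32)$. So the composite is injective, and its image meets the centre trivially.

\begin{theorem}\label{thm:spin9}
    Let $G=\Spin(32)/\Zb_2$ at level one and $H=\Spin(9)$. Then $W$ is the level one algebra of $\Spin(16)$, $n_B=2$, and
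    \[
        \Hc^\WZW\cong\Hc^\GKO\ \oplus\ V_{E_8}\otimes\overline{V_{E_8}}\ .
    \]
    In particular (C1) fails, and $Z^\WZW$ is not a constant multiple of $Z^\GKO$.
\end{theorem}
\begin{proof}
    The algebra $V$ is the lattice algebra of $D_{16}^+$, which is its own only simple module. Under the two commuting copies of $\Spin(16)$ it decomposes as
    \begin{equation}\label{eq:D16}
        V=(o\otimes o)\oplus(v\otimes v)\oplus(s\otimes s)\oplus(c\otimes c)\ .
    \end{equation}
    The induced level of $\Spin(9)$ is $2$. The central charge is $2\cdot36/(2+7)=8$, so the embedding into $\Spin(16)$ is conformal. The eight simple modules at level $2$, named by the dimensions of their top spaces, have the following lowest weights:
    \[
        \begin{array}{c|cccccccc}
            \mu&\mathbf1&\mathbf9&\mathbf{16}&\mathbf{36}&\mathbf{44}&\mathbf{84}&\mathbf{128}&\mathbf{126}\\\hline
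            h_\mu&0&4/9&1/2&7/9&1&1&1&10/9
        \end{array}
    \]
    Only $\mathbf1,\mathbf{16},\mathbf{44},\mathbf{84},\mathbf{128}$ can thus occur in $o,v,s,c$, and the multiplicities can be read off in weight at most $1$.

    We get $v=\mathbf{16}$ at once. The weight one space of $o$ has dimension $120=36+84$, and so $o=\mathbf1\oplus\mathbf{84}$. The top spaces of $s$ and $c$ have dimension $128$, so each of these modules is $\mathbf{44}\oplus\mathbf{84}$ or $\mathbf{128}$. The non-trivial central element of $\Spin(9)$ maps to a lift of $-1\in SO(16)$, which acts with opposite signs on the two half-spin representations. Hence both cases occur, and we choose the names such that $s=\mathbf{44}\oplus\mathbf{84}$ and $c=\mathbf{128}$.

    Inserting this into one factor of \eqref{eq:D16}, we find that the non-zero branching modules are
    \[
        L(\mathbf1)=o\ ,\quad L(\mathbf{16})=v\ ,\quad L(\mathbf{44})=s\ ,\quad L(\mathbf{128})=c\ ,\quad L(\mathbf{84})=o\oplus s\ .
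    \]
    Thus $W=o$ and $B=\mathbf1\oplus\mathbf{84}$. The first four branching modules contribute $\Hc^\GKO$, and $o\oplus s=V_{E_8}$. The gauged model has $2$ states of weight $(0,0)$ and $120+248$ states of weight $(1,0)$. The GKO model has $1$ and $120$.
\end{proof}

In the notation of Theorem~\ref{thm:decomposition}, $\Mc_2$ is the module category which extends both chiral halves from $\Spin(16)$ to $E_8$.

The same effect occurs for simple and simply connected groups. A half-spin representation of $\Spin(10)$ is faithful and gives inclusions $\Spin(10)\subset SU(16)\subset SU(17)$. The centres of the outer two groups have coprime orders, so the common centre is again trivial.

\begin{theorem}\label{thm:spin10}
    Let $G=SU(17)$ at level one and $H=\Spin(10)$. Then $W$ is a rank one lattice algebra, and one branching module contains both $W$ and a simple module of lowest weight $34$. In particular (C1) fails, and $Z^\WZW$ is not a constant multiple of $Z^\GKO$.
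\end{theorem}
\begin{proof}
    The induced level of $\Spin(10)$ is $4$. The central charge is $4\cdot45/(4+8)=15$, so the embedding into $SU(16)$ is conformal. A commutant depends only on the conformal vector of the subalgebra. Hence $W$ is the commutant of the $SU(16)$ algebra in the lattice algebra $V=V_{A_{16}}$. This is $V_{\Zb\beta}$ with $\beta=(1,\dots,1,-16)$ and $(\beta,\beta)=272$. Decomposing the lattice gives
    \[
        V=\bigoplus_{j\in\Zb/16}V_{\Zb\beta+j\beta/16}\otimes K_j\ ,
    \]
    where $K_j$ is the level one module of $SU(16)$ with top space $\Lambda^j\Cb^{16}$. The first factor for $j=8$ has lowest weight $272/8=34$. It therefore suffices to show that $K_0$ and $K_8$ both contain an affine highest weight vector for $\Spin(10)$ of weight $\mu=(2,2,2,0,0)$.

    The weights of $\Cb^{16}$ are the vectors $\frac12(\pm1,\dots,\pm1)$ with an even number of minus signs. Consider the dominant linear form $\xi(y)=y_1+y_2+y_3$. On these weights it takes the values $\frac32,\frac12,-\frac12,-\frac32$, with multiplicities $2,6,6,2$.

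    The eight weight vectors with $\xi>0$ span a subspace which is stable under the Borel subalgebra. Their exterior product is thus a highest weight vector in the top space of $K_8$. The sum of their weights is $\mu$.

    For $K_0=V_{A_{15}}$, label the standard basis $\epsilon_i$ of $\Zb^{16}$ by the sixteen weights. Let $\eta=\epsilon_a+\epsilon_b-\epsilon_c-\epsilon_d$, where $a,b$ are the weights with $\xi=\frac32$ and $c,d$ those with $\xi=-\frac32$. The vector $e^\eta$ has conformal weight $2$ and $\Spin(10)$-weight $\mu$. In conformal weight $2$ we have $\xi\le6$, with equality only on the line through $e^\eta$. So $e^\eta$ is killed by the zero modes of the positive root vectors. The remaining affine raising operator sends it to a vector of conformal weight $1$ with $\xi=4$. In conformal weight $1$ we have $\xi\le3$, so this vector is zero as well.

    The last sentence of the theorem follows from Theorem~\ref{thm:criterion} and Lemma~\ref{lem:defect}\,(1).
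\end{proof}

\begin{example}
    The criteria of Theorems~\ref{thm:criterion} and~\ref{thm:torus_criterion} do differ. Take $\Spin(5)\subset\Spin(7)$ at level one. The free fermion realisation shows that $W$ is the even part of the algebra of two free fermions, with simple modules $o,v,s,c$. The branching module for the two spinor sectors is $s\oplus c$, and all other non-zero branching modules are simple. The modules $s$ and $c$ are non-isomorphic and have the same character. So (C1) fails, while \eqref{eq:torus} holds.
\end{example}

\subsection{Diagonal Cosets}

Let $H$ be simple and simply connected, embedded diagonally in $G=H\times H$ at levels $k,l\ge1$. The simple objects of $\Cc$ are labelled by triples $x=(\Lambda,\Lambda';\Lambda'')$ of dominant affine weights of levels $k$, $l$ and $k+l$, taken modulo the imaginary root.

We recall the simple currents, see e.g.~\cite[Ch.\,14, 16]{DMS97}. The elements of the centre of $H$ correspond to the coweights $\omega_j$ in the fundamental alcove, or equivalently to the special nodes $j$ of the affine Dynkin diagram. The module with highest weight $k\Lambda_j$ is invertible. Fusion with it acts on highest weights by a diagram automorphism $\sigma_j$ which does not depend on $k$. The double braiding of the modules $k\Lambda_i$ and $k\Lambda_j$ is $e^{-2\pi ik(\omega_i,\omega_j)}$. Let $\Gamma$ be the group of invertible objects $(k\Lambda_j,l\Lambda_j;(k+l)\Lambda_j)$ of $\Cc$.

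The next two lemmas are known, cf.~\cite{KW88,FSS96,Xu00}. We include the short proofs.

\begin{lemma}\label{lem:diagonal_B}
    For a diagonal coset, $B=\bigoplus_{J\in\Gamma}J$.
\end{lemma}
\begin{proof}
    By Lemma~\ref{lem:positive} we have to find the highest weight vectors for the diagonal affine algebra which have coset weight zero. Let $h^\vee$ be the dual Coxeter number and let $\rho,\hat\rho$ be the finite and affine Weyl vectors. Set $C(\Lambda)=(\Lambda,\Lambda+2\hat\rho)$. A highest weight vector of affine weight $\Lambda''$ in the tensor product of the modules $\Lambda$ and $\Lambda'$ has coset weight
    \[
        h=\frac{C(\Lambda)}{2(k+h^\vee)}+\frac{C(\Lambda')}{2(l+h^\vee)}-\frac{C(\Lambda'')}{2(k+l+h^\vee)}\ .
    \]
    The difference $\Lambda+\Lambda'-\Lambda''$ is a sum of simple roots, and
    \[
        C(\Lambda+\Lambda')-C(\Lambda'')=(\Lambda+\Lambda'-\Lambda'',\ \Lambda+\Lambda'+\Lambda''+2\hat\rho)\ .
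    \]
    This is positive unless $\Lambda''=\Lambda+\Lambda'$. For fixed $\Lambda,\Lambda'$ the minimum of $h$ is therefore attained only on the product of the two highest weight vectors.

    Let $ky$ and $ly'$ be the finite parts of $\Lambda$ and $\Lambda'$, so that $y,y'$ lie in the fundamental alcove. Expanding the squares shows that the minimum is
    \begin{equation}\label{eq:minimal_weight}
        h=\frac{kl}{2(k+l+h^\vee)}\Big(\frac{p(y)}{k+h^\vee}+\frac{p(y')}{l+h^\vee}+|y-y'|^2\Big)\ ,
    \end{equation}
    where, summing over the positive roots $\beta$,
    \[
        p(y)=2(y,\rho)-h^\vee|y|^2=\sum_{\beta>0}(\beta,y)\big(1-(\beta,y)\big)\ .
    \]
    On the alcove we have $p\ge0$, with equality exactly at the coweights. So $h\ge0$, and $h=0$ if and only if $y=y'=\omega_j$ for some $j$.
\end{proof}

\begin{lemma}\label{lem:stabiliser}
    If $L(x)\neq0$, then $x$ braids trivially with $B$, and $\sum_r(m_x^r)^2$ is the order of the stabiliser of $x$ in $\Gamma$.
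\end{lemma}
\begin{proof}
    By assumption $x$ is a subobject of a simple local module $M$. The action of $J\in\Gamma$ is an isomorphism $M\otimes J\to M$ in $\Cc$, so $x\otimes J$ is also a subobject of $M$. The twist of $M$ is a scalar, whence $\theta_{x\otimes J}=\theta_x$. Since $\theta_J=1$, the double braiding of $x$ and $J$ is trivial. It follows that $\alpha x$ is local, and by \eqref{eq:multiplicity} it is the sum of $m_x^r$ copies of each $r$. Thus $\sum_r(m_x^r)^2=\dim\Fc(\alpha x,\alpha x)=\dim\Cc(x,x\otimes B)$.
\end{proof}

\begin{theorem}\label{thm:diagonal}
    Assume that the diagonal coset algebra of $H$ at levels $k,l$ is strongly rational. Then both (C1) and \eqref{eq:torus} fail in the following cases:
    \[
        \begin{array}{l|l}
            \text{type of }H&\text{condition}\\\hline
            A_{n-1}&\gcd(n,k,l)>1\\
            B_n\ (n\ge3),\ \ C_n\ (n\text{ even})&\text{all }k,l\\
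            C_n\ (n\text{ odd}),\ \ D_n\ (n\ge4),\ \ E_7&k\text{ and }l\text{ even}\\
            E_6&k\text{ and }l\text{ divisible by }3
        \end{array}
    \]
    In all other cases (C1)--(C3) hold, and moreover $\Mc_u\simeq\Ec$ for all $u$. The gauged model is then a direct sum of $|\Gamma|$ copies of the GKO model, compatibly with operator products.
\end{theorem}
\begin{proof}
    We first check that the table lists exactly the cases in which some $\sigma_j\neq\id$ fixes a dominant weight of level $k$ and one of level $l$. The levels of the fixed weights are the non-negative integer combinations of the sums of comarks over the orbits of $\sigma_j$. In type $A$ these sums all equal the order of $\sigma_j$. In type $B_n$, and in type $C_n$ with $n$ even, there is a fixed node of comark $1$. In types $C_n$ with $n$ odd, $D_n$ and $E_7$, all sums are even, and an element of order two has an orbit with sum $2$. In type $E_6$ the sums are $3,6,3$. The remaining types have trivial centre.

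    Suppose that $\sigma_j\neq\id$ fixes $\Lambda$ and $\Lambda'$. Then it fixes $x=(\Lambda,\Lambda';\Lambda+\Lambda')$. By the proof of Lemma~\ref{lem:diagonal_B}, the module $L(x)$ is non-zero and its lowest weight space is one-dimensional. By Lemma~\ref{lem:stabiliser} it is not simple. Exactly one of its simple summands contains the lowest weight, so two of them have different characters. Theorems~\ref{thm:criterion} and~\ref{thm:torus_criterion} give the first claim.

    In the other cases $\Gamma$ acts freely on $\Irr\Cc$. All non-zero branching modules are then simple by Lemma~\ref{lem:stabiliser}, and Theorem~\ref{thm:criterion} gives (C1)--(C3).

    For the last claim, suppose that the element of $\Gamma$ belonging to $\sigma_j\neq\id$ braids trivially with all invertible objects of $\Cc$. Then $k(\omega_i,\omega_j)$ and $l(\omega_i,\omega_j)$ are integers for all $i$. In the simply laced types this means that the order of $\sigma_j$ divides $k$ and $l$. In type $C_n$ with $n$ odd we have $(\omega_j,\omega_j)=n/2$, so $k$ and $l$ are even. In each case we are in the table. Outside the table, every character of $\Gamma$ is therefore the double braiding with some invertible $g\in\Cc$.

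    The summand of $\Fc$ containing $\alpha g$ is $\Ec\otimes\alpha g$, which is equivalent to $\Ec$. If $g$ and $g'$ give the same summand, then $\alpha(g'\otimes g^*)$ is local, so by Lemma~\ref{lem:stabiliser} they give the same character. We have thus found $|\Gamma|=n_B$ different summands, and these are all.
\end{proof}

\begin{example}
    Take $H=SU(2)$ with $k$ and $l$ even. There is a single fixed triple, and its branching module is a sum $W_+\oplus W_-$ of two simple modules. Let $W_+$ be the one containing the lowest weight. By \eqref{eq:minimal_weight} this weight is
    \[
        \frac{kl(k+l+4)}{8(k+2)(l+2)(k+l+2)}=\frac c{24}\ ,
    \]
    so $\chi_+-\chi_-=1+O(q)$. By \eqref{eq:defect}, $|\chi_+-\chi_-|^2=2Z^\GKO-Z^\WZW$, which is modular invariant. The maximum principle then gives $\chi_+-\chi_-=1$, in agreement with the resolution of this fixed point in~\cite{SY90}. We arrive at
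    \[
        Z^\WZW=2Z^\GKO-1\ .
    \]
    The CFTs in the two vacua have partition functions $Z^\GKO$ and $Z^\GKO-1$.
\end{example}

\end{document}
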